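\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Theo}[Prop]{Theorem}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\La}{\Lambda}
\newcommand{\HH}{\mathbf H}
\newcommand{\z}{\mathbf z}
\newcommand{\dd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tbar}{\bar T}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\len}{\operatorname{length}}
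\newcommand{\carac}{\operatorname{char}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\IMC}{\operatorname{IMC}}
\title{The Iwasawa Main Conjecture for modular motives:\\ a short reduction to low weight and level prime to $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
O.~Fouquet and X.~Wan proved Kato's Main Conjecture for newforms with arbitrary reduction at an odd prime $p$ in two steps. They first treat forms of level prime to $p$ which are ordinary or of low weight. They then propagate the result through the universal deformation space. We give a short proof of the second step, for all the forms covered by their theorem. It uses no deformation ring, modularity lifting theorem, completed cohomology or $p$-adic Langlands correspondence, and assumes nothing on $\mu$-invariants. The proof combines a Jordan--H\"older argument for zeta morphisms with a Kolyvagin descent carried out for two congruent forms at once. The first step is quoted and not reproved.
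\end{abstract}

\tableofcontents

\section{Introduction}
Fix an odd prime $p$ and a newform $f\in S_k(\Gamma_0(N))$ with $k\geq2$. Let $T_f$ be a stable lattice in the cohomological $p$-adic representation $V_f$ of $f$, let $\Tbar_f$ be its reduction, and let $\omega$ be the cyclotomic character modulo $p$. For $r\in\Z$, write $\IMC(f,r)$ for the Main Conjecture for $T_f(r)$ over the cyclotomic $\Z_p$-extension. It depends only on $r$ modulo $p-1$, and these $p-1$ statements make up \cite[Conjecture 12.10]{Kato}. We prove the following.

\begin{Theo}\label{TheoMain}
Suppose that $f$ has the following properties.
\begin{enumerate}
\item\label{H1} $\Tbar_f$ is absolutely irreducible.
\item\label{H2} The semisimplification of $\Tbar_f|G_{\Q_p}$ is not of the form $\chi\oplus\chi\omega$.
\item\label{H3} $\Tbar_f$ is ramified at some prime $\ell\neq p$ with $\ell\,\|\,N$.
\end{enumerate}
Let $N_0$ be the prime-to-$p$ part of $N$, and let $q_0\equiv11\bmod12$ be a prime not dividing $Np$. For every $r\in\Z$, there are an integer $r'$ and a newform $g$ with trivial character, weight $2\leq k'\leq p-1$ and level dividing $N_0q_0$ such that
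\[
\Tbar_f(r)\simeq\Tbar_g(r')\qquad\text{and}\qquad\IMC(f,r)\Longleftrightarrow\IMC(g,r').
\]
\end{Theo}

The weight of $f$ and the power of $p$ dividing $N$ are arbitrary, and $p=3$ is allowed. Hypothesis \ref{H3} supplies a unipotent element for the Euler system argument. Hypothesis \ref{H2} serves only to exclude forms of weight two with potentially multiplicative reduction at $p$.

\subsection{The Main Conjecture and congruences}
\subsubsection{Historical background}
K.~Kato constructed the zeta element of $f$ and proved one divisibility in the Main Conjecture \cite{Kato}. The opposite divisibility comes from Eisenstein congruences on unitary groups. For ordinary forms it is due to C.~Skinner and E.~Urban \cite{SU}; see also \cite{Skinner,Xu}. For non-ordinary forms of level prime to $p$ and weight less than $p$, it is the subject of \cite[Section 4 and Appendix B]{FW}. F.~Castella, Z.~Liu and X.~Wan have since given another treatment in squarefree level \cite{CLW}.

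R.~Greenberg and V.~Vatsal showed that the conjecture can be transported along congruences when a $\mu$-invariant vanishes \cite{GV}. Their method was extended, under the same kind of hypothesis, in \cite{EPW,KLP,Nakamura}. To compare zeta elements of forms of arbitrary weight and level, K.~Nakamura \cite{Nakamura} and P.~Colmez and S.~Wang \cite{CW} built a universal zeta morphism from the $p$-adic Langlands correspondence.

Fouquet and Wan removed the hypothesis on $\mu$. They combine the universal zeta morphism with modularity lifting theorems, the local Langlands correspondence in families and a descent for fundamental lines \cite[Sections 2, 3, 5 and Appendix A]{FW}. A version based on Taylor--Wiles--Kisin systems is given in \cite{Fouquet}. These two works are the closest to the present one.

\subsubsection{The theorem of Fouquet and Wan}
Consider one more condition on a residual representation $\Tbar$ of determinant $\omega$:
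\begin{equation}\tag{ns}\label{ns}
G_{\Q_\ell}\text{ acts non-trivially on the coinvariants }\Tbar_{I_\ell}.
\end{equation}
For $\Tbar=\Tbar_f(k/2)$ and $\ell$ as in hypothesis \ref{H3}, it says that $a_\ell(f)=-\ell^{k/2-1}$.

\begin{Theo}[{\cite[Theorems 1.1 and 1.7]{FW}}]\label{TheoFW}
If $f$ satisfies hypotheses \ref{H1}--\ref{H3} and $\Tbar_f(k/2)$ satisfies \eqref{ns}, then $\IMC(f,k/2)$ holds.
\end{Theo}

We have made the twist explicit: \cite{FW} works over the $\Z_p$-extension, and its proof concerns the self-dual twist. Theorem \ref{TheoMain} deduces theorem \ref{TheoFW} from the following special case.

\begin{Prop}[{contained in \cite[Proposition 5.6]{FW}}]\label{PropBase}
Let $g$ be a newform with trivial character, level prime to $p$ and weight $2\leq k'\leq p-1$ which satisfies hypotheses \ref{H1}--\ref{H3}. If $2r'\equiv k'\bmod(p-1)$ and $\Tbar_g(r')$ satisfies \eqref{ns}, then $\IMC(g,r')$ holds.
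\end{Prop}

\paragraph{What is not proved here.}
This article falls short of an independent proof of theorem \ref{TheoFW}. Proposition \ref{PropBase} contains the Eisenstein congruences and is a substantial part of \cite{FW}, and we have no simpler proof of it. We replace the rest of the proof, including the universal zeta morphism on which it relies. The proof of theorem \ref{TheoMain} uses no result of \cite{FW}, \cite{Nakamura} or \cite{CW}. We do not address the Main Conjecture for universal families.

In the following cases the required input is available elsewhere, so that nothing is quoted from \cite{FW} and \eqref{ns} is not needed. Let $\omega_2$ be a fundamental character of level two.

\begin{Cor}\label{CorTwo}
Let $f$ satisfy hypotheses \ref{H1}--\ref{H3}, and put $\Tbar=\Tbar_f(k/2)$. Then $\IMC(f,k/2)$ holds in each of the following cases.
\begin{enumerate}
\item[(a)] $\Tbar|I_p$ is a non-split extension $0\to\omega\to\Tbar\to1\to0$.
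\item[(b)] $\Tbar|I_p\simeq\omega_2\oplus\omega_2^p$ and $N_0$ is squarefree.
\end{enumerate}
\end{Cor}

Case (a) rests on \cite{SU,Skinner}, and case (b) on the preprint \cite{CLW}.

\subsection{Outline of the proof}
\subsubsection{Congruent zeta morphisms}
A Galois module equipped with zeta morphisms at all tame levels is an object of an abelian category $\Zcal$, in which $\Tbar_f(r)$ is simple. Modulo $p$, Kato's classes of weight $k$ are those of weight two multiplied by constant sections. Hence the reduction of weight and level of A.~Ash and G.~Stevens \cite{AS} can be performed inside $\Zcal$. The Jordan--H\"older theorem then plays the part of the Deligne--Serre lifting lemma. It produces a form $g$ of low weight whose whole Euler system is congruent to that of $f$. As we do not choose $g$ in advance, no multiplicity one theorem is needed.

The zeta morphism of a modular curve and the argument for its integrality come from \cite[\S13]{Kato}, \cite{FK} and \cite[\S3]{Nakamura}. We derive what we need from \cite{Kato}.

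\subsubsection{From congruent Euler systems to equivalent conjectures}
Over a discrete valuation ring, the index of a Kolyvagin class minus the length of the corresponding Selmer group does not change when a suitable prime is added. We add the same primes for $f$ and for $g$ until both terms can be read modulo the uniformizer $\varpi$ of the coefficients. The discrete valuation ring is $\Ocal[[X]]/(X^d+\varpi)$. For large $d$, its reduction modulo $\varpi$ is long enough to absorb the local terms at the bad primes.

The relations between derivative classes, the length computation and this choice of ring are adapted from B.~Mazur and K.~Rubin \cite{MR}. For the link between the Main Conjecture and primitivity of Kolyvagin systems, see also \cite{Buyukboduk,KKS,Kim}, and see \cite{Sakamoto} for Kolyvagin systems when $p=3$. We give full proofs, which the unipotent element makes short.

\subsubsection*{Notations}
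The field $E/\Q_p$ is finite and large enough, with ring of integers $\Ocal$, uniformizer $\varpi$ and residue field $\F$. Put $\La=\Ocal[[\Gal(\Q_\infty/\Q)]]=\Ocal[[X]]$, where $\Q_\infty$ is the cyclotomic $\Z_p$-extension, and put $G_n=\Gal(\Q(\mu_n)/\Q)$. The group $G_\Q$ acts on $\La[G_n]$ by the inverse of the tautological character. The element $\sigma_c$ raises roots of unity to the power $c$, and $\zeta=(e^{2\pi i/p^t})_t$ is our basis of $\Z_p(1)$. We write $\varphi_q$ for an arithmetic Frobenius element at $q$, and $V^\pm$ for the eigenspaces of complex conjugation. The letter $S$ denotes a finite set of primes containing $p$, and $Sn$ is its union with the set of prime divisors of $n$.

\section{Generalities on Iwasawa cohomology and zeta morphisms}
\subsection{Iwasawa cohomology}
A \emph{Galois module} is a finitely generated $\Ocal$-module $L$ with a continuous action of some $G_{\Q,S}$. Put $\HH^i_S(L)=H^i(G_{\Q,S},L\otimes\La)$ and $L[G_n]=L\otimes\Ocal[G_n]$. We call $L$ \emph{non-Eisenstein} if its restriction to $G_{\Q^{\mathrm{ab}}}$ has no non-zero subquotient with trivial action. This property passes to subquotients and to $L[G_n]$. By Clifford's theorem, it holds for a lattice of rank two with absolutely irreducible reduction.

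\begin{Lem}\label{LemIw}
\begin{enumerate}
\item For $q\neq p$, the group $H^0(\Q_q,L\otimes\La)$ vanishes and every class in $H^1(\Q_q,L\otimes\La)$ is unramified. In particular, $\HH^1(L)=\HH^1_S(L)$ does not depend on $S$.
\item The functor $\HH^1$ is left exact on non-Eisenstein modules. If $L$ is a non-Eisenstein lattice, then $\HH^1(L)$ has no $\varpi$-torsion, $\HH^1(L)/\varpi$ embeds in $\HH^1(L/\varpi)$, and $\HH^1(L/\varpi)$ is torsion-free over $\F[[X]]$.
\end{enumerate}
\end{Lem}
\begin{proof}
For the first assertion, we must show that $\varphi_q-1$ is injective on $L'\otimes\La$ for $L'=H^0(I_q,L)$ and $L'=H^1(I_q,L)$. By d\'evissage, we may suppose $L'$ free over $\Ocal$ or over $\F$. The determinant of $\varphi_q-1$ is then a polynomial in $\sigma_q^{-1}$ with constant term $\pm1$. It is non-zero modulo $\varpi$ because $\sigma_q\in\F[[X]]$ is transcendental over $\F$.

If $L$ is non-Eisenstein, then $H^0(\Q,L\otimes\La/I)=0$ for every ideal $I$. The second assertion follows from the long exact sequences.
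\end{proof}

\subsection{Review of the results of Kato}
In this subsection, $f$ is any newform of weight $k\geq2$, with any character, and $f^*$ is its complex conjugate. The following is contained in \cite[Theorems 12.4 and 12.5]{Kato}.

\begin{Theo}[K.~Kato]\label{TheoKato}
\begin{enumerate}
\item For $T=T_f(r)$, the $\La$-module $\HH^2_S(T)$ is torsion and $\HH^1(T)$ is torsion-free of rank one. The latter is free if $T/\varpi$ is irreducible.
\item There is a linear map $\gamma\mapsto\z_\gamma$ from $V_f$ to its Iwasawa cohomology over $\Q(\mu_{p^\infty})$ with the following property. If $\gamma$ is a rational Betti class, the dual exponential of the image of $\z_\gamma\otimes\zeta$ in $H^1(\Q(\mu_{p^t}),V_f(1))$ is an algebraic cusp form $\eta$, and
\begin{equation}\label{EqPeriod}
\sum_{b\in(\Z/p^t)^\times}\chi(b)\operatorname{per}(\sigma_b\eta)^{\chi(-1)}=L_{\{p\}}(f^*,\chi,k-1)\,\gamma^{\chi(-1)}
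\end{equation}
for every character $\chi$ modulo $p^t$.
\item Twisting by $\zeta^{\otimes r}$ and corestricting to $\Q_\infty$ gives a map $z:V_f(r)\to\HH^1(T_f(r))[1/p]$ with kernel $V_f(r)^+$.
\end{enumerate}
\end{Theo}

The $L$-value in \eqref{EqPeriod} is non-zero for almost all $\chi$ \cite[13.5]{Kato}. By the first assertion, an Iwasawa cohomology class of $V_f(1)$ over $\Q(\mu_{p^\infty})$ is therefore determined by its dual exponentials.

For $V=V_f(r)$, put
\[
P_q=\det\left(1-q^{-1}\varphi_q\mid V_{I_q}\otimes\La\right),\qquad z_S=\Big(\prod_{q\in S,\ q\neq p}P_q\Big)z.
\]
Suppose that $T=T_f(r)$ is residually absolutely irreducible and unramified outside $S$. Let $\gamma$ be a basis of $T^-$. The \emph{defect} of $T$ is
\begin{equation}\label{EqDefect}
\dd(T)=\frac{\text{coordinate of $z_S(\gamma)$ in a basis of $\HH^1(T)$}}{\text{generator of }\carac_\La\HH^2_S(T)}\in\operatorname{Frac}(\La)^\times/\La^\times.
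\end{equation}
By Poitou--Tate duality, $\HH^2_S(T)$ surjects onto $\bigoplus_{q\in S,\,q\neq p}H^2(\Q_q,T\otimes\La)$, and the kernel is the module $\HH^2$ of \cite{Kato}. By local duality, the term at $q$ has characteristic ideal $(P_q)$. So $\dd(T)$ does not depend on $S$, and $\IMC(f,r)$ says that $\dd(T)$ is a unit.

\begin{Theo}[{\cite[Theorem 12.5 (3)]{Kato}}]\label{TheoKatoDiv}
If $k>2$, or if $f$ has potentially good reduction at $p$, then $\dd(T)$ belongs to $\La[1/p]$.
\end{Theo}

\subsection{Galois modules with zeta morphisms}
Let $\Ccal$ be the category of $E$-linear representations of $G_\Q$ which become, over $\bar\Q_p$, direct sums of representations $V_f(r)$. The $V_f(r)$ are absolutely irreducible and pairwise non-isomorphic, and Kato's construction commutes with conjugation of the coefficients. Hence $z_S$ extends uniquely to maps $V\to\HH^1(V)$, for $V$ in $\Ccal$, which \emph{commute with all Galois-equivariant maps}. We refer to this property as naturality.

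If $V$ is in $\Ccal$ and unramified outside $S$, and if $n$ is squarefree and prime to $S$, then $V[G_n]$ is in $\Ccal$. Define
\begin{equation}\label{EqZn}
Z_n:V\longrightarrow\HH^1(V[G_n]),\qquad Z_n(v)=z_{Sn}(v\otimes1).
\end{equation}
For $V=V_f(r)$, naturality shows that the projection $G_{nq}\to G_n$ sends
\begin{equation}\label{EqEuler}
Z_{nq}(v)\quad\text{to}\quad\det\nolimits_{\La[G_n]}\left(1-q^{-1}\varphi_q\mid V\otimes\La[G_n]\right)Z_n(v).
\end{equation}

\begin{Def}
Fix $S$. An object of $\Zcal$ is a non-Eisenstein Galois module $L$, unramified outside $S$, together with $\Ocal$-linear maps $Z_n:L\to\HH^1(L[G_n])$ for all squarefree $n$ prime to $S$. A morphism is a Galois-equivariant map commuting with the $Z_n$.
\end{Def}

The maps $Z_n$ pass to cokernels by functoriality, and to kernels by lemma \ref{LemIw}. So $\Zcal$ is an abelian category, and the forgetful functor is exact and faithful.

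Suppose that $L$ is a non-Eisenstein lattice in an object of $\Ccal$ and that the maps \eqref{EqZn} send $L$ into $\HH^1(L[G_n])$. Then $L$ is an object of $\Zcal$. By naturality, the structure induced on any torsion-free subquotient of $L$ is again given by \eqref{EqZn}.

\section{Congruences between zeta morphisms}
\subsection{Cohomology of modular curves}
Let $M$ be a multiple of $p$ and let $S$ be its set of prime divisors. Let $Y(M)/\Q$ classify elliptic curves with a basis of their $M$-torsion, and let $\mathcal E$ be the universal curve. For $k\geq2$ even and $r\in\Z$, put
\[
\Fcal_{k,r}=\Sym^{k-2}(T_p\mathcal E)(r)\otimes\Ocal.
\]
Let $H_{k,r}(M)$ be the direct summand of $H^1(Y(M)_{\bar\Q},\Fcal_{k,r})$ cut out by those maximal ideals of the Hecke algebra away from $S$ whose residual representation is absolutely irreducible. It carries an action of $\GL_2(\Z/M)$. We use the following standard facts, for $Y(M)$ and for its quotients by free actions.
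\begin{itemize}
\item The curve is affine, so $H^1$ is right exact on lisse sheaves.
\item The group $H^0$ and the boundary cohomology are Eisenstein. So $H_{k,r}(M)$ is a non-Eisenstein lattice in a sum of representations $V_f(k-2+r)$ with $f$ of weight $k$. This decomposition is induced by Hecke correspondences, hence is compatible with the Betti and de Rham realizations.
\item The simple subquotients of the complementary summand are abelian. So Galois-equivariant maps respect the two summands, and they do so modulo $\varpi$ as well.
\end{itemize}
All classes below are tacitly projected to $H_{k,r}(M)$.

On the tower $(Y(Mp^t))_t$, the sheaf $T_p\mathcal E$ has a tautological basis $(e_1,e_2)$. The Weil pairing gives a basis of $\Z_p(1)$, again written $\zeta$, and maps $Y(Mp^t)\to Y(M)\otimes\Q(\mu_{p^t})$. A \emph{monomial} is a section
\[
w=e_1^{j-1}e_2^{k-j-1}\zeta^{r},\qquad1\leq j\leq k-1,
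\]
of $\Fcal_{k,r}$ on the tower. As $p$ divides $M$, the monomials are defined modulo $\varpi$ on $Y(M)$ itself, and they trivialize $\Fcal_{k,r}/\varpi$. Their $\F$-span is the representation $W_{k,r}=\Sym^{k-2}\F^2\otimes\det^r$ of $\GL_2(\F_p)$. Multiplication by these sections is an isomorphism
\begin{equation}\label{EqWeight}
(H_{2,0}(M)/\varpi)\otimes_\F W_{k,r}\overset{\sim}{\longrightarrow}H_{k,r}(M)/\varpi.
\end{equation}
It is equivariant for $G_\Q$, acting trivially on $W_{k,r}$, and for $\GL_2(\Z/M)$, acting diagonally.

\subsection{Beilinson--Kato classes}
Fix $c>1$ with $c\equiv1\bmod6M$. Kato attaches two classes to a monomial $w$, and we follow his conventions.

The modular symbol $\delta(w)\in H_{k,r}(M)$ is Poincar\'e dual to the path from $0$ to $i\infty$ with coefficient $w$ \cite[4.7]{Kato}.

The class $\z(w)\in\HH^1(H_{k,r}(M))$ comes from the norm-compatible Beilinson elements ${}_{c,c}z_{Mp^t,Mp^t}\in K_2(Y(Mp^t))$. One takes their Chern classes in $H^2(Y(Mp^t),\Z/p^t(2))$, multiplies by $w\zeta^{-2}$, takes the trace to $Y(M)\otimes\Q(\mu_{p^t})$ and applies the Hochschild--Serre spectral sequence \cite[8.4]{Kato}. This gives an Iwasawa class over $\Q(\mu_{p^\infty})$, whose corestriction to $\Q_\infty$ is $\z(w)$.

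Write $1$ for the monomial of $\Fcal_{2,0}$. By the projection formula, \eqref{EqWeight} sends
\begin{equation}\label{EqProjection}
\delta(1)\otimes w\ \text{ to }\ \delta(w)\bmod\varpi,\qquad\z(1)\otimes w\ \text{ to }\ \z(w)\bmod\varpi.
\end{equation}
The $\GL_2(\Z/M)$-translates of $\delta(1)$ generate $H_{2,0}(M)$ \cite{Manin}. By \eqref{EqWeight} and Nakayama's lemma, the translates of the $\delta(w)$ generate $H_{k,r}(M)$.

The next proposition is the analogue for $Y(M)$ of \cite[Lemma 13.10]{Kato}.

\begin{Prop}\label{PropReciprocity}
There is $\theta_w\in\La$, congruent to $(1-\sigma_c)^2$ modulo $\varpi$, such that $\z(w)=\theta_w\,z_S(\delta(w))$.
\end{Prop}
\begin{proof}
We prove the identity over $\Q(\mu_{p^\infty})$ for $r=3-k$, with
\[
\theta_w=(c^2-c^{k-j}\sigma_c)(c^2-c^j\sigma_c).
\]
The general case follows by twisting and corestriction. Indeed, twisting multiplies $\sigma_c$ by a power of $c$, and $c\equiv1\bmod p$.

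For this $r$, the representation $H_{k,r}(M)[1/p]$ is a sum of representations $V_f(1)$. So it is enough to compare dual exponentials on each summand. Write $\langle a,b\rangle$ for the action of the diagonal matrix with entries $a,b$. Apply the explicit reciprocity law \cite[Theorem 9.5]{Kato} and the zeta value formula \cite[Theorem 4.6]{Kato} at level $Mp^t$, with Kato's parameters $(r,r')=(k-1,j)$. They say that the dual exponential of the class on $Y(Mp^t)$ is an algebraic modular form, and that the $+$ part of its period is the value at $s=k-1$ of
\[
\Big(\sum_{(n,M)=1}T'(n)\langle n^{-1},1\rangle\,n^{-s}\Big)\big(c^2-c^{k-j}\langle c,1\rangle\big)\big(c^2-c^j\langle1,c\rangle\big)\,\delta_{Mp^t}(w)^+.
\]
Here $T'(n)$ is the dual Hecke operator and $\delta_{Mp^t}(w)$ is the modular symbol of level $Mp^t$.

Take the trace to $Y(M)\otimes\Q(\mu_{p^t})$. The modular symbol becomes $\delta(w)\otimes1$. Both $\langle c,1\rangle$ and $\langle1,c\rangle$ become $\sigma_c$, because $c\equiv1\bmod M$. The operator $T'(n)\langle n^{-1},1\rangle$ is the adelic dual Hecke operator, and it becomes $a_n(f^*)\sigma_n^{-1}$ on a summand $V_f$. Hence the left-hand side of \eqref{EqPeriod}, formed with $\z(w)$, equals
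\[
\chi^{-1}(\theta_w)\,L_S(f^*,\chi,k-1)\,\delta(w)^{\chi(-1)}
\]
on this summand. By theorem \ref{TheoKato}, the same is true of $\theta_wz_S(\delta(w))$. A cusp form is determined by either signed part of its period, so the dual exponentials agree.
\end{proof}

\begin{Prop}\label{PropObject}
The maps \eqref{EqZn} make $H_{k,r}(M)$ an object of $\Zcal$, on which $\GL_2(\Z/M)$ acts by automorphisms. Moreover, \eqref{EqWeight} is an isomorphism in $\Zcal$.
\end{Prop}
\begin{proof}
Put $H=H_{k,r}(M)$. We first treat $Z_1=z_S$, which commutes with $\GL_2(\Z/M)$ by naturality.

Let $t\geq0$ be minimal such that $x=\varpi^tz_S(\delta(w))$ lies in $\HH^1(H)$. If $t>0$, then $x$ is non-zero in $\HH^1(H)/\varpi$, and it is killed there by $(1-\sigma_c)^2$ by proposition \ref{PropReciprocity}. This contradicts lemma \ref{LemIw}. So $t=0$, and $z_S$ is integral on a set of generators of $H$.

By \eqref{EqProjection} and proposition \ref{PropReciprocity}, the classes $z_S(\delta(1))\otimes w$ and $z_S(\delta(w))$ of $\HH^1(H/\varpi)$ agree after multiplication by $(1-\sigma_c)^2$. By lemma \ref{LemIw}, they are equal. Translating by $\GL_2(\Z/M)$, we see that \eqref{EqWeight} commutes with $z_S$ on a set of generators.

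For general $n$, the covering $Y(Mn)\to Y(M)\otimes\Q(\mu_n)$ gives a trace map
\[
H_{k,r}(Mn)\longrightarrow H_{k,r}(M)[G_n].
\]
It is surjective by right exactness, it is compatible with \eqref{EqWeight}, and it commutes with $z_{Sn}$ by naturality. So the assertions for $Z_n$ at level $M$ follow from those for $Z_1$ at level $Mn$.
\end{proof}

\subsection{Lowering the weight and the level}
\begin{Theo}\label{TheoCongruence}
Let $f,q_0,r$ be as in theorem \ref{TheoMain}, and let $S$ be the set of prime divisors of $Npq_0$. There are an integer $r'$ and a newform $g$ with trivial character, weight $2\leq k'\leq p-1$ and level dividing $N_0q_0$ with the following property: the maps \eqref{EqZn} make $T_f(r)$ and $T_g(r')$ objects of $\Zcal$, and their reductions modulo $\varpi$ are isomorphic in $\Zcal$.
\end{Theo}
\begin{proof}
Put $N_1=N_0q_0$ and $M=N_1p^t$, with $t\geq1$ and $N\mid M$. Let $B\subset\GL_2(\Z/N_1)$ be the Borel subgroup defining $Y_0(N_1)$. Put $K=\GL_2(\Z/p^t)$, and let $K_0\subset K$ be the subgroup defining $Y_0(p)$. The module of coinvariants
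\[
\Xcal=H_{2,0}(M)_B/\varpi
\]
is an object of $\Zcal$ of finite length. The group $K$ acts on it, and $-1\in K$ acts trivially.

All stable lattices in $V_f(r)$ are homothetic, so $T_f(r)$ is a quotient of $H_{k,r-k+2}(M)_B$. In particular, it is an object of $\Zcal$, and $\Tbar=\Tbar_f(r)$ is a simple object. By proposition \ref{PropObject}, $\Tbar$ is a quotient of a sum of copies of $\Xcal$. So it is a Jordan--H\"older factor of $\Xcal$.

The functor $W\mapsto(\Xcal\otimes W)_K$ from finite $\F[K]$-modules to $\Zcal$ is right exact and sends $\F[K]$ to $\Xcal$. Hence $\Tbar$ is a factor of $(\Xcal\otimes W)_K$ for some simple module $W$, on which $-1$ must act trivially. Such a module is $W_{k',a}$ with $k'$ even and $2\leq k'\leq p+1$.

If $k'\leq p-1$, put $L=H_{k',a}(M)_{B\times K}$. Then $(\Xcal\otimes W)_K\simeq L/\varpi$ in $\Zcal$ by proposition \ref{PropObject}. If $k'=p+1$, then $W$ is a direct summand of $\F[K/K_0]\otimes\det^a$. In that case, replace $k'$ by $2$ and put $L=H_{2,a}(M)_{B\times K_0}$. Then $(\Xcal\otimes W)_K$ is a direct summand of $L/\varpi$. In both cases, $\Tbar$ is a factor of $L/\varpi$ in $\Zcal$.

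The prime $q_0$ is inert in $\Q(i)$ and in $\Q(\mu_3)$, so $(B\times K)/\{\pm1\}$ acts freely on $Y(M)$. By right exactness, $L$ is the non-Eisenstein part of the cohomology of $\Fcal_{k',a}$ on $Y_0(N_1)$ in the first case, and on $Y_0(N_1p)$ in the second. So $L$ is torsion-free. It has a filtration in $\Zcal$ whose graded pieces are lattices $T_g(r')$, with $r'=k'-2+a$ and $g$ a newform of weight $k'$ and trivial character. This filtration remains exact modulo $\varpi$, and each $\Tbar_g(r')$ is simple. By the Jordan--H\"older theorem, one of them is isomorphic to $\Tbar$ in $\Zcal$.

If $p$ divided the level of this $g$, then $g$ would have weight two and multiplicative reduction at $p$. The semisimplification of $\Tbar|G_{\Q_p}$ would then have the form $\chi\oplus\chi\omega$, contrary to hypothesis \ref{H2}.
\end{proof}

\section{Congruent Euler systems}
In this section, $T_1$ and $T_2$ are odd representations of $G_{\Q,S}$, free of rank two over $\Ocal$, with the same absolutely irreducible reduction $\Tbar$. We make the following assumptions for $i=1,2$.
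\begin{enumerate}
\item[(i)] Some $\tau\in G_{\Q(\mu_{p^\infty})}$, independent of $i$, acts unipotently on $T_i$ and non-trivially on $\Tbar$.
\item[(ii)] The module $\HH^1(T_i)$ is free of rank one and $\HH^2_S(T_i)$ is torsion.
\item[(iii)] We are given classes $z_{i,n}\in\HH^1(T_i[G_n])$ satisfying the relations \eqref{EqEuler}, with $z_{i,1}\neq0$. For every $n$, the classes $z_{1,n}$ and $z_{2,n}$ have the same image in $\HH^1(\Tbar[G_n])$.
\end{enumerate}
Define $\dd_i$ by \eqref{EqDefect}, using $z_{i,1}$. The Iwasawa invariants $\mu$ and $\lambda$ extend additively to $\operatorname{Frac}(\La)^\times$.

\begin{Theo}\label{TheoComparison}
We have $\mu(\dd_1)=\lambda(\dd_1)=0$ if and only if $\mu(\dd_2)=\lambda(\dd_2)=0$.
\end{Theo}

We drop the index $i$ from statements which hold for both representations.

\subsection{Specialization}
Every prime is finitely decomposed in $\Q_\infty$, so local duality shows that
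\[
b=\sum_{v\in S}\dim_\F H^2(\Q_v,\Tbar\otimes\La)
\]
is finite. Fix $d>b$ which exceeds the $\lambda$-invariants of the numerators and denominators in \eqref{EqDefect}, for both $i$. Put $\xi=X^d+\varpi$ and $A=\La/\xi$. This is a discrete valuation ring with uniformizer $X$, and $A/\varpi=\F[X]/X^d$. Its valuation satisfies $\val(\dd)=d\mu(\dd)+\lambda(\dd)$, with $|\lambda(\dd)|<d$. So we must prove that
\begin{equation}\label{EqGoal}
\val(\dd_1)=0\Longleftrightarrow\val(\dd_2)=0.
\end{equation}

There are an exact sequence and an isomorphism
\[
0\to\HH^1(T)/\xi\to H^1(G_{\Q,S},T\otimes A)\to\HH^2_S(T)[\xi]\to0,\qquad H^2(G_{\Q,S},T\otimes A)\simeq\HH^2_S(T)/\xi.
\]
Thus $H^1(G_{\Q,S},T\otimes A)$, which is torsion-free, is free of rank one. Let $\alpha_1$ be the length of its quotient by the image of $z_1$, and let $\beta_1$ be the length of $H^2(G_{\Q,S},T\otimes A)$. Here and below, the subscript is the tame level $n$. The valuation of $\carac_\La\HH^2_S(T)$ is $\len(\HH^2_S(T)/\xi)-\len(\HH^2_S(T)[\xi])$, so
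\begin{equation}\label{EqStart}
\val(\dd)=\alpha_1-\beta_1.
\end{equation}

Fix $m\geq2d$ with $m>\alpha_1+\beta_1$ for both representations. Put $R=A/X^m$. For $j\leq m$, put $D_j=T\otimes A/X^j$ and $D_j^*=\operatorname{Hom}(D_j,\mu_{p^\infty})$. Note that $D_d$ is the same for $T_1$ and $T_2$.

\subsection{Kolyvagin primes}
Put $\nu=\tau-1$. In a suitable basis of $T$, it has matrix $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. So its kernel and image on $D_j$ coincide, and we identify them with $A/X^j$.

\begin{Lem}\label{LemIota}
Some $\iota\in G_{\Q(\mu_{p^\infty})}$ acts as $-1$ on $T_1$ and on $T_2$.
\end{Lem}
\begin{proof}
The conjugates of $\tau$ generate a subgroup of $\SL(\Tbar)$. A line stable under this subgroup would be the unique fixed line of every conjugate of $\tau$, hence Galois-stable. So the subgroup is absolutely irreducible. By Dickson's classification, it has even order, and so it contains $-1$. Lift $-1$ to $G_{\Q(\mu_{p^\infty})}$ and let $\iota$ be the pro-$2$ component of the lift. On $T_i$, the operator $-\iota$ generates a group which is both pro-$2$ and pro-$p$, so it is the identity.
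\end{proof}

On all the modules considered below, $\iota-1$ is bijective. So each global cohomology class has a unique cocycle $x$ with $x(\iota)=0$. We always use this \emph{normalized} cocycle. Linear relations between classes then hold between cocycles.

Let $F=\Q(T_1/p^m,T_2/p^m,\mu_{p^t})$, with $t\geq m$ so large that $G_F$ acts trivially on $R$. A \emph{Kolyvagin prime} is a prime $q\notin S$ with a choice of decomposition group such that $\varphi_q=\tau$ on $F$. In particular, $q\equiv1\bmod p^m$. We choose $\varphi_q$ trivial on $\Q(\mu_q)$, and we choose a generator $s_q$ of tame inertia. The maps
\[
u_q(x)=\nu x(\varphi_q),\qquad v_q(x)=x(s_q)
\]
are well defined on $H^1(\Q_q,D_j)$. By inflation and restriction, they identify this group with $(A/X^j)^2$, and $\ker v_q$ is the unramified subgroup.

\begin{Lem}\label{LemChebotarev}
Let $x_1,x_2,x_3$ be non-zero classes, each in $H^1(\Q,\Tbar)$ or in $H^1(\Q,\Tbar^*)$. There are infinitely many Kolyvagin primes $q$ with $\nu x_j(\varphi_q)\neq0$ for $j=1,2,3$.
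\end{Lem}
\begin{proof}
The element $\iota$ is central in $\Gal(F/\Q)$ and acts as $-1$ on $\Tbar$ and $\Tbar^*$. So $x_j$ restricts to a non-zero equivariant homomorphism on $G_F$, whose image spans the target. Hence $\nu x_j|G_F$ is non-zero, and its kernel has index at least $3$. Three such subgroups cannot cover $G_F$, because they meet. Choose $h\in G_F$ outside them.

The commutator $h_0=\iota\tau\iota^{-1}\tau^{-1}$ lies in $G_F$, and $x_j(h_0)=-2x_j(\tau)$ since $x_j(\iota)=0$. Therefore
\[
x_j\big(hh_0^{(p+1)/2}\tau\big)=x_j(h)-(p+1)x_j(\tau)+x_j(\tau)=x_j(h).
\]
Now apply the Chebotarev density theorem to $hh_0^{(p+1)/2}\tau$.
\end{proof}

\subsection{Derivative classes}
From now on, $n$ is a squarefree product of Kolyvagin primes.

\begin{Prop}\label{PropDerivative}
There are classes $\kappa_n\in H^1(G_{\Q,Sn},D_m)$, with $\kappa_1$ the image of $z_1$, such that
\[
u_q(\kappa_n)=0\quad\text{and}\quad v_q(\kappa_n)=-u_q(\kappa_{n/q})\qquad\text{for all }q\mid n.
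\]
The image of $\kappa_n$ in $H^1(G_{\Q,Sn},D_d)$ is the same for $T_1$ and $T_2$.
\end{Prop}
\begin{proof}
Let $C_n=(\La/p^m)[\eps_q:q\mid n]/(\eps_q^2)$, viewed as the quotient of $\La[G_n]$ on which $s_q$ acts by $1+\eps_q$. Let $y_n$ be the normalized cocycle of the image of $z_n$ in $H^1(G_{\Q,Sn},T\otimes C_n)$. As $q\equiv1\bmod p^m$, relation \eqref{EqEuler} reads
\begin{equation}\label{EqY}
y_n\equiv Q_q\,y_{n/q}\bmod\eps_q,\qquad Q_q=\det(\varphi_q-1\mid T\otimes C_{n/q}).
\end{equation}

Let $q\mid n$. By lemma \ref{LemIw}, the localization of $z_n$ at $q$ is inflated from a class with values in $(T\otimes\La[G_n])^{I_q}$. This submodule consists of the multiples of the norm element of $G_q$, whose image in $C_n$ is $(q-1)+\binom{q-1}{2}\eps_q=0$. So there is $t_{n,q}\in T\otimes C_n$ with
\[
y_n(h)=(h-1)t_{n,q}\qquad\text{for all }h\in G_{\Q_q}.
\]
By lemma \ref{LemIw} again, $t_{n,q}$ is unique and $\varphi_q-1$ is injective on $T\otimes C_{n/q}$. So \eqref{EqY} gives
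\begin{align}
t_{n,q}&\equiv Q_{q'}\,t_{n/q',q}\bmod\eps_{q'}\qquad\text{for }q'\mid n/q,\label{EqTone}\\
t_{n,q}&\equiv(\varphi_q-1)^{\mathrm{adj}}\,y_{n/q}(\varphi_q)\bmod\eps_q,\label{EqTtwo}
\end{align}
where $\mathrm{adj}$ denotes the adjugate matrix.

Now extend scalars from $\La/p^m$ to $R$, keeping the notation. Let $J$ be the ideal generated by the $\eps_q$, and put $\eps_n=\prod_{q\mid n}\eps_q$. The element $\varphi_q$ acts as $(1+\eta)\tau$, where $\eta\in J$ does not involve $\eps_q$. Since $\tau$ is unipotent, $Q_q=\eta^2$ lies in $J^2$.

By induction on $n$, \eqref{EqY} shows that $y_n$ vanishes modulo each $\eps_q$. Hence $y_n=\eps_n\kappa_n$ for a unique cocycle $\kappa_n$ with values in $D_m$. Its reduction modulo $\varpi$ depends only on that of $z_n$, which proves the last assertion.

In the same way, \eqref{EqTone} shows by induction that $t_{n,q}$ is divisible by $\eps_{n/q}$, because $J^2\eps_{n/qq'}$ vanishes modulo $\eps_{q'}$. Write $t_{n,q}=\eps_{n/q}(t_0+\eps_qt_1)$ with $t_0,t_1\in D_m$. As $\nu^{\mathrm{adj}}=-\nu$, congruence \eqref{EqTtwo} gives $t_0=-\nu\kappa_{n/q}(\varphi_q)$. Finally,
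\[
\eps_n\kappa_n(s_q)=(s_q-1)t_{n,q}=\eps_nt_0,\qquad\eps_n\kappa_n(\varphi_q)=(\varphi_q-1)t_{n,q}=\eps_n\nu t_1.
\]
Since $\nu^2=0$, these are the two required relations.
\end{proof}

\subsection{Selmer groups and proof of theorem \ref{TheoComparison}}
Put
\[
\Sel_j(n)=\{x\in H^1(G_{\Q,Sn},D_j):u_q(x)=0\text{ for all }q\mid n\},
\]
with no condition at $S$. Let $\Sel^*_j(n)\subset H^1(G_{\Q,Sn},D_j^*)$ be defined by the orthogonal local conditions.

No subquotient of $D_m$ or $D_m^*$ has Galois invariants. So multiplication by $X^{m-j}$ identifies $\Sel_j(n)$ with $\Sel_m(n)[X^j]$, and the inclusion $D_j^*\subset D_{j+1}^*$ embeds $\Sel^*_j(n)$ in $\Sel^*_{j+1}(n)$.

The Greenberg--Wiles formula \cite[\S2.3]{DDT} expresses $\len\Sel_j(n)-\len\Sel_j^*(n)$ as a sum over all places $v$ of the length of the local condition minus the length of $H^0(\Q_v,D_j)$. The infinite place contributes $-j$, and the primes dividing $n$ contribute $0$. By the local Euler characteristic formula at the primes of $S$, we obtain
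\begin{equation}\label{EqGW}
\len\Sel_j(n)=j+\len\Sel^*_j(n)+\sum_{v\in S}\len H^2(\Q_v,D_j).
\end{equation}
The right-hand side is strictly increasing in $j$. So $\Sel_m(n)$ is not killed by $X^{m-1}$, and we may write
\[
\Sel_m(n)=Ra_n\oplus Y_n,\qquad Ra_n\simeq R.
\]
Let $\beta_n$ be the length of $Y_n$, and let $\alpha_n$ be the valuation of the coordinate of $\kappa_n$ along $a_n$. For $n=1$, we take for $a_1$ the image of a basis of $H^1(G_{\Q,S},T\otimes A)$. Then $Y_1\simeq H^2(G_{\Q,S},T\otimes A)$, so the notation agrees with \eqref{EqStart}.

\begin{Lem}\label{LemStep}
Suppose that $\Sel^*_d(n)\neq0$ and that $\alpha_n+\beta_n<m$ for both representations. There is a Kolyvagin prime $q\nmid n$ such that, for each representation,
\[
\alpha_{nq}=\alpha_n-s\quad\text{and}\quad\beta_{nq}=\beta_n-s
\]
with an integer $s\geq1$, which may depend on the representation.
\end{Lem}
\begin{proof}
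A non-zero class $x^*\in\Sel^*_d(n)$ killed by $X$ comes from a non-zero class of $H^1(\Q,\Tbar^*)$. The two classes $a_n$ have non-zero images in $H^1(\Q,\Tbar)$, because $X^{m-1}a_n\neq0$. Apply lemma \ref{LemChebotarev} to these three classes. For each representation, $u_q(a_n)$ is then a unit, and the image of $x^*$ in $\Sel^*_m(n)$ has a non-zero unramified localization at $q$.

Let $\Sel'$ be the group obtained from $\Sel_m(n)$ by removing the condition at $q$. The kernels of $v_q$ and $u_q$ on $\Sel'$ are $\Sel_m(n)$ and $\Sel_m(nq)$ respectively. Since $u_q(a_n)$ is a unit,
\[
\Sel'=Ra_n\oplus\Sel_m(nq).
\]
Write $v_q(\Sel')=v_q(\Sel_m(nq))=X^sR$ with $0\leq s\leq m$. By global reciprocity, the localization of $\Sel'$ at $q$ is orthogonal to that of $x^*$. So are the unramified classes. If $s$ were zero, these two groups would generate $H^1(\Q_q,D_m)$, contradicting local duality. Hence $s\geq1$.

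Computing the length of $\Sel'$ in two ways gives
\[
(m+\beta_n)+(m-s)=m+(m+\beta_{nq}),
\]
so $\beta_{nq}=\beta_n-s$.

A linear form on an $R$-module of length $\beta\leq m$ has values in $X^{m-\beta}R$. We use this three times. Since $s<m-\beta_{nq}$, the element $v_q(a_{nq})$ has valuation $s$. Since $\alpha_n<m-\beta_n$, the element $u_q(\kappa_n)$ has valuation $\alpha_n$, and so does $v_q(\kappa_{nq})$ by proposition \ref{PropDerivative}. Since $\alpha_n<m-\beta_{nq}$, the component of $\kappa_{nq}$ in $Y_{nq}$ does not affect this valuation. Therefore $\alpha_{nq}+s=\alpha_n$.
\end{proof}

\begin{proof}[Proof of theorem \ref{TheoComparison}]
Apply lemma \ref{LemStep} repeatedly, starting from $n=1$. The integers $\beta_n$ decrease, so we reach an $n$ with $\Sel^*_d(n)=0$. By \eqref{EqStart}, both representations satisfy
\[
\val(\dd)=\alpha_n-\beta_n.
\]
Put $b'=\sum_{v\in S}\len H^2(\Q_v,D_d)$. This integer is the same for both representations, and $b'\leq b<d$. By \eqref{EqGW} with $j=d$, the module $Y_n[X^d]$ has length $b'$. As $b'<d$, it is the whole of $Y_n$. So $\beta_n=b'$.

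The image of $\kappa_n$ in $\Sel_d(n)\simeq\Sel_m(n)[X^d]$ is $X^{m-d}\kappa_n$. Since $m-d\geq d$, the factor $X^{m-d}$ kills $Y_n$. So this image generates a module of length
\[
\max(d-\alpha_n,0)=\max\big(d-b'-\val(\dd),0\big).
\]
This length equals $d-b'$ if and only if $\val(\dd)=0$. By proposition \ref{PropDerivative}, it is the same for $T_1$ and $T_2$. This proves \eqref{EqGoal}.
\end{proof}

\section{The main theorems}
\subsection{Proof of theorem \ref{TheoMain}}
Let $g$, $r'$ and $S$ be as in theorem \ref{TheoCongruence}. Put $T_1=T_f(r)$ and $T_2=T_g(r')$, and identify their reductions by an isomorphism in $\Zcal$. We check the assumptions of theorem \ref{TheoComparison}.

The common reduction is ramified at $\ell$ and the level of $g$ divides $N_0q_0$, so $\ell$ divides both levels exactly once. Both forms have trivial character, so $I_\ell$ acts unipotently on $T_1$ and $T_2$ \cite{Carayol}. Any $\tau\in I_\ell$ acting non-trivially on the reduction satisfies (i). Assumption (ii) is part of theorem \ref{TheoKato}. For (iii), choose bases $\gamma_i$ of $T_i^-$ with the same reduction and put $z_{i,n}=Z_n(\gamma_i)$. Then $\dd_i=\dd(T_i)$.

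The form $g$ has good reduction at $p$. If $k=2$, then $f$ has potentially good reduction by hypothesis \ref{H2}. So both defects lie in $\La[1/p]$ by theorem \ref{TheoKatoDiv}. A non-zero element of $\La[1/p]$ is a unit of $\La$ exactly when its $\mu$- and $\lambda$-invariants vanish. By theorem \ref{TheoComparison}, $\dd_1$ is a unit if and only if $\dd_2$ is.\qed

\subsection{Deduction of theorem \ref{TheoFW} and corollary \ref{CorTwo}}
Apply theorem \ref{TheoMain} with $r=k/2$, and put $\Tbar=\Tbar_f(k/2)\simeq\Tbar_g(r')$. It suffices to prove $\IMC(g,r')$. The form $g$ satisfies hypotheses \ref{H1}--\ref{H3}, and comparing determinants gives $2r'\equiv k'\bmod(p-1)$.

\begin{proof}[Proof of theorem \ref{TheoFW}, granting proposition \ref{PropBase}]
Condition \eqref{ns} depends only on $\Tbar$. So proposition \ref{PropBase} applies to $(g,r')$.
\end{proof}

The same deduction applies to any variant of \eqref{ns} which depends only on $\Tbar$, such as the one in \cite[Theorem 5.1]{FW}.

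\begin{proof}[Proof of corollary \ref{CorTwo}]
We use the theorems of Deligne and Fontaine \cite[Theorems 2.5 and 2.6]{Edixhoven}. If $g$ is ordinary, then $\Tbar|I_p$ has a subrepresentation $\omega^{r'}$ with quotient $\omega^{r'-k'+1}$. Otherwise,
\[
\Tbar|I_p\simeq\big(\omega_2^{k'-1}\oplus\omega_2^{p(k'-1)}\big)\otimes\omega^{r'-k'+1}.
\]

In case (a), $g$ is therefore ordinary. The stable line is unique, so $r'\equiv1$ and $k'\equiv2$ modulo $p-1$, and hence $k'=2$. For an ordinary newform of weight two and trivial character whose residual representation is irreducible and ramified at a prime $\ell\neq p$ exactly dividing the level, the cyclotomic Main Conjecture holds by \cite{SU}, in the form of \cite[Theorem A]{Skinner}. It is equivalent to $\IMC(g,1)$ by \cite[17.13]{Kato}.

In case (b), $g$ is not ordinary and $k'-1\equiv\pm1\bmod(p+1)$. As $2\leq k'\leq p-1$, we get $k'=2$, and then $r'\equiv1\bmod(p-1)$. By \cite[Theorem A]{CLW}, $\IMC(g,1)$ holds for a non-ordinary newform of weight two, trivial character and squarefree level prime to $p$, provided the roots of its Hecke polynomial at $p$ are distinct. The level of $g$ divides the squarefree integer $N_0q_0$, and the roots are distinct in weight two by \cite{CE}.
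\end{proof}

\end{document}
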